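# Optimal adaptive detection of Rabi signals with unknown phase

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much feedback can help a qubit sensor detect a resonant drive of unknown phase with $n$ shots at Type-I error $\alpha$. Chigusa recently found a numerical advantage for a myopic readout policy, leaving the optimum and its asymptotics open. We optimize over all adaptive projective readouts in the same noisy model.

For weak signals and small Type-II error $\beta$, the optimal coefficient of the $n^{-1/2}$ sensitivity is $2\sqrt{\ln(1/\beta)}+\sqrt{2\ln(1/\alpha)}+o(1)$. Without feedback the second term is larger by $\sqrt2$. One round of feedback attains this optimum. It also beats alternating quadrature readout at every $\alpha$ and signal strength, and halves the required shot count as $\alpha\to0$.

At a fixed amplitude in an explicit range, the optimal miss probability is $e^{-nD+G_\alpha\sqrt n+o(\sqrt n)}$ without feedback. Feedback leaves $D$ unchanged and removes the entire $\sqrt n$ term. A power of $n$ remains, and our upper and lower bounds on its exponent differ by less than $2\times10^{-4}$ at Chigusa's benchmark. All guarantees hold at every phase.

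## I. Introduction

Many quantum sensing experiments, including qubit searches for wave-like dark matter, must decide whether a weak coherent drive is present [1,2]. Transverse readout responds linearly to such a drive, but only along a quadrature that depends on the unknown phase. An experimenter can divide the shots between quadratures or use earlier outcomes to choose later axes.

Chigusa [3] posed this problem as an asymmetric composite test with a fixed shot budget. In Monte Carlo studies, an information gain policy improved on fixed schedules in both sensitivity and a finite window Type-II exponent. That work claims neither a worst case guarantee nor an asymptotic advantage, and it lists global optimization of the policy as open.

The closest rigorous results come from classical controlled sensing [4,5]. For finitely many hypotheses and actions, Kartik, Nayyar, and Mitra showed that an open loop strategy attains the optimal asymmetric exponent [6]. In a homogeneous anomaly model, they also obtained the optimal $\sqrt n$ term by using feedback to balance the likelihoods of the alternatives [7]. We borrow this balancing idea. In their model every action is equally informative, so balancing is free. Here the alternatives form a continuum, and the most informative measurements cannot steer the dominant fluctuations.

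Other related work uses different resources or hypotheses. Refined asymptotics are known for passive tests against finitely many alternatives [8], and optimal exponents for sequential composite quantum tests [9]. Choosing a measurement from a preliminary estimate is standard in phase measurement [10] and in quantum testing [11,12]. Bugu [13] represents adaptive equatorial readout of W states as a steered planar walk. Our converse uses a small ball estimate for such a walk, related to those of Ref. [14].

We work in the resonant model of Ref. [3], with the same probe, noise, and admissible measurements. We construct two explicit policies and prove converse bounds for all policies, including the myopic ones. The equality of adaptive and non-adaptive leading exponents is expected from Ref. [6]. The new results are the optimal sensitivity law, the complete removal of the $\sqrt n$ term, and the logarithmic cost of that removal.

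Section II sets up the test, Sec. III defines the policies, and Sec. IV states the results. Sections V and VI discuss their scope and conclude. Appendix A collects basic inequalities, and Appendices B and C contain the proofs.

## II. Rabi readout as a composite test

### A. Readout probabilities

A readout axis is $(\sqrt{1-c^2}\cos\psi,\sqrt{1-c^2}\sin\psi,c)$. We call $\psi$ its azimuth and $c\in[-1,1]$ its tilt. On resonance, the outcome $r=\pm1$ has the probabilities [3]

$$
p_0(r)=\frac{1+rvc}{2},\qquad
p_\phi(r)=\frac{1+r[wc+\kappa\sqrt{1-c^2}\cos(\phi-\psi)]}{2}
\tag{1}
$$

under the null and the signal, where

$$
v=(1-2\epsilon)C,\qquad \kappa=v\eta_2\sin\Phi,\qquad w=v[1-\eta_1(1-\cos\Phi)].
$$

Here $\Phi\in(0,\pi/2)$ is the Rabi angle and $\phi$ is the drive phase shifted by $\pi/2$. The detector has contrast $C$, bit flip probability $\epsilon$, and relaxation factors $\eta_1,\eta_2\in(0,1]$. Positivity of the state gives $\kappa^2+w^2\le v^2$. We assume $0<v<1$. The baseline detector of Ref. [3] has $v=0.9801$, $\eta_1=2(1-2/e)$, and $\eta_2=1-1/e$.

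### B. Fixed budget errors and sensitivity

An adaptive policy chooses each axis from the preceding record. A non-adaptive policy chooses all axes in advance. Both may be randomized.

Let $\beta_n^{\rm ad}$ and $\beta_n^{\rm na}$ be the infima of the phase-averaged miss probability over these two classes and over all tests of size at most $\alpha\in(0,1)$. Our lower bounds concern this average, while our upper bounds hold at every phase. The results therefore also describe the worst case over phase.

For weak signals we put $\kappa=\rho/\sqrt n$ and define

$$
\rho^{\rm ad}(\alpha,\beta)=\inf\{\rho:\ \limsup_{n\to\infty}\beta_n^{\rm ad}\le\beta\},
$$

and similarly $\rho^{\rm na}$. In the notation $\Phi^{\rm req}=An^{-1/2}$ of Ref. [3], the sensitivity coefficient is $A=\rho/(v\eta_2)$.

### C. Fourier form of the evidence

Let $\Lambda_n(\phi)$ be the log likelihood ratio of the record. The phase-averaged Bayes factor is $B_n=\langle e^{\Lambda_n}\rangle$, where brackets denote the uniform average over an angle. Define

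$$
\sigma=\sqrt{1-\kappa^2},\quad u=\frac w\sigma,\quad q=\frac{\kappa}{1+\sigma},\quad
D=\ln\frac{2}{1+\sigma},\quad g_j=v-ju .
\tag{2}
$$

Since $\kappa^2+w^2\le v^2<1$, we have $0<w<u<v$.

For $t=rc$, set

$$
\Omega(t)=(1+wt)^2-\kappa^2(1-t^2),\quad
A(t)=\frac{1+wt+\sqrt{\Omega(t)}}2,\quad
q(t)=\frac{\kappa\sqrt{1-t^2}}{2A(t)} .
$$

Then $q(0)=q$, and $\bar q=\max_tq(t)<1$ because $\Omega>0$ on $[-1,1]$. Direct expansion gives

$$
2p_\phi(r)=A(t)\,|1+rq(t)e^{i(\psi-\phi)}|^2.
$$

Taking logarithms and summing over shots yields the exact decomposition

$$
\Lambda_n(\phi)=-nD+Y+W(\phi),
\tag{3}
$$

where

$$
Y=\sum_k\Big[D+\ln\frac{A(t_k)}{1+vt_k}\Big],\qquad
W(\phi)=2\,{\rm Re}\sum_{j\ge1}\frac{(-1)^{j+1}q^j}{j}\,U_je^{-ij\phi},
$$

$$
U_j=\sum_k\zeta_k^{\,j},\qquad \zeta_k=r_k\frac{q(t_k)}{q}e^{i\psi_k}.
$$

The term $Y$ vanishes for transverse readout and measures the cost of tilting. The modes $U_j$ carry all the dependence on phase.

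## III. Measurement policies

### A. Non-adaptive baselines

The *fixed-$x/y$* policy alternates the two transverse quadratures. The *sweep* policy uses $c_k=0$ and $\psi_k=\pi k/n$.

### B. Two-stage policy

Write $e_k=(\cos\psi_k,\sin\psi_k)$ and fix $\delta\in[0,1)$. Run fixed-$x/y$ for the first $\lfloor(1-\delta)n\rfloor$ shots and form $V=n^{-1/2}\sum r_ke_k$. Measure every remaining shot along $\hat V=V/|V|$, choosing any transverse axis if $V=0$. Reject the null when $|T|>R$, where

$$
T=|V|+n^{-1/2}\sum_{\text{second stage}}r_k
\tag{4}
$$

and $R$ is calibrated to size $\alpha$. This policy needs one feedback step and no posterior.

### C. Balancing policy

The second policy steers every mode toward zero at the final shot, as the drift of a Brownian bridge does. Let $U_j(\tau)$ be the value of a mode when $\tau$ shots remain. Put $J(\tau)=\lfloor\tau^{1/20}\rfloor$ and $\tau_0=\lceil\sqrt{\ln n}\rceil$.

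The controller stays active as long as

$$
\tau>\tau_0\quad\text{and}\quad |U_j(\tau)|\le\tau^{11/20}\ \text{ for all } j\le J(\tau).
\tag{5}
$$

While active, it draws the azimuth with density $\nu$ relative to the uniform law and then uses the tilt $c(\psi)$:

$$
\nu(\psi)=1-\frac2\tau{\rm Re}\sum_{\substack{j\le J(\tau)\\ j\ \rm even}}U_j(\tau)e^{-ij\psi},\qquad
c(\psi)=-\frac{2}{\tau\nu(\psi)}{\rm Re}\sum_{\substack{j\le J(\tau)\\ j\ \rm odd}}\frac{U_j(\tau)}{g_j}e^{-ij\psi}.
\tag{6}
$$

Once (5) fails, all remaining shots are transverse with uniform azimuth.

If $3u>v$, the odd $g_j$ are bounded away from zero. Then (5) gives $|\nu-1|,|c|=O(\tau^{-2/5})$, so the policy is well defined for large $n$.

## IV. Analytic results

### A. Weak signal sensitivity

Put $a=\ln(1/\alpha)$ and $b=\ln(1/\beta)$. Let $\chi^2_{3,1-\beta}$ be the $(1-\beta)$ quantile of the chi-square law with three degrees of freedom.

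**Theorem 1.** *The limiting power of the two-stage test is the same at every phase, and the following statements hold.*

*(i) For every $\alpha$ and $\rho>0$, and all sufficiently small $\delta>0$, this power strictly exceeds the best limiting phase-averaged power of fixed-$x/y$.*

*(ii) For all $\alpha,\beta\in(0,1)$, the two-stage policy gives*

$$
\rho^{\rm ad}\le\sqrt{2a}+\sqrt{2\chi^2_{3,1-\beta}}.
\tag{7}
$$

*(iii) For fixed $\alpha$ and $\beta\to0$,*

$$
\rho^{\rm ad}=2\sqrt b+\sqrt{2a}+o(1),\qquad \rho^{\rm na}=2\sqrt b+2\sqrt a+o(1).
\tag{8}
$$

*(iv) For fixed $\beta<1/2$ and $\alpha\to0$, we have $\rho^{\rm ad}\sim\sqrt{2a}$ and $\rho^{\rm na}\sim2\sqrt a$.*

The two-stage policy attains the adaptive optimum in both (iii) and (iv), so further rounds of feedback cannot improve the displayed terms. The required shot count is proportional to $\rho^2$. Part (iv) thus saves half the shots and matches, to leading order, an oracle that knows the phase.

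### B. Fixed signal Type-II error

Call the amplitude *admissible* if $3u>v$ and

$$
\gamma\equiv\frac{\kappa^2(1-u^2)(1-v)}{4(1-w)}-\frac{(v-u)^2(1-w^2)}{1-u^2}>0 .
\tag{9}
$$

The first term is of order $\Phi^2$ and the second is $O(\Phi^4)$, so every sufficiently small amplitude is admissible. For the baseline detector and $\Phi\le0.19$, the first term is at least $2.5\times10^{-3}\Phi^2$ and the second is at most $9\times10^{-3}\Phi^4$. Hence all $0<\Phi\le0.19$ are admissible, including the benchmark amplitudes $0.05$ and $0.19$ of Ref. [3].

Define

$$
\Gamma=\frac{(1-\sigma)(1-u^2)}{\sigma}-(v-u)^2,\qquad
K_-=\frac{\Gamma}{g_1^2},\qquad K_+=\Gamma\sum_{j\ \rm odd}\frac1{g_j^2}.
\tag{10}
$$

Let $Z_j$ be independent circular complex Gaussians with $\mathbb E|Z_j|^2=1$. Let $G_\alpha>0$ be the $(1-\alpha)$ quantile of the maximum of

$$
G(\phi)=2\,{\rm Re}\sum_{j\ \rm odd}\frac{q^j}{j}Z_je^{-ij\phi}.
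$$

As $\kappa\to0$, we have $D\sim\kappa^2/4$ and $G_\alpha\sim\kappa\sqrt a$.

**Theorem 2.** *Fix an admissible amplitude and $\alpha\in(0,1)$. As $n\to\infty$,*

$$
\ln\beta_n^{\rm na}=-nD+G_\alpha\sqrt n+o(\sqrt n),
\tag{11}
$$

*whereas*

$$
n^{K_--o(1)}\,e^{-nD}\le\beta_n^{\rm ad}\le n^{K_++o(1)}\,e^{-nD},
\tag{12}
$$

*with $K_->0$. The sweep attains (11). The balancing policy attains the upper bound in (12) with Type-I error tending to zero.*

Feedback therefore lowers the optimal miss probability by a factor $e^{G_\alpha\sqrt n+o(\sqrt n)}$.

The two constants in (12) are close. Since $|g_{2m+1}|\ge m(3u-v)$ for $m\ge1$,

$$
0<K_+-K_-\le\frac{\pi^2\Gamma}{6(3u-v)^2},\qquad \frac{K_+}{K_-}=1+O(\Phi^4).
$$

For the baseline detector at $\Phi=0.19$, these formulas give $D\simeq3.44\times10^{-3}$, $K_-\simeq44$, and $K_+-K_-<2\times10^{-4}$.

### C. Unknown amplitude

**Corollary.** *Let the amplitude range over $[\Phi_0,\Phi_1]\subset(0,\pi/2)$, with $\Phi_0$ admissible. Then (11) and (12), evaluated at $\Phi_0$, hold for the optimal worst case miss probability over amplitude and phase. For any prior with continuous positive density on this region, the optimal prior-averaged miss probability has exponent $D(\Phi_0)$.*

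This covers the full signal prior of Ref. [3], which has $[\Phi_0,\Phi_1]=[0.02,1.2]$.

## V. Discussion

### A. Origin of the gain

A test of size $\alpha$ must accept most null records. Its miss probability is governed by the phase that those records exclude least strongly. Under the null there is no true phase to learn, which explains why feedback cannot raise $D$. Feedback can, however, suppress the phases that the noise happens to favor.

For transverse shots the null outcomes are fair signs, so the odd modes are martingales under every choice of azimuths. A tilt $c$ gives them a drift of order $c$ at an information cost of order $c^2$. The bridge uses $c^2$ of order $1/\tau$, and summing over $\tau$ produces the logarithm in (12).

### B. Finite budgets

The exponent advantage reported in Ref. [3] cannot persist asymptotically against the sweep. This is consistent with the simulations: at $\Phi=0.05$ and $n\le4096$ one has $nD<1$, far from the asymptotic regime.

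Theorem 2 is itself a statement about very large budgets. At $\Phi=0.19$ and $\alpha=0.05$, the term $G_\alpha\sqrt n$ overtakes $K_+\ln n$ only near $n\sim10^7$, and we have not optimized the controller's cutoffs. Theorem 1 is the relevant result near the detection threshold. We report no simulations, and we do not claim that either policy beats the information gain policy at $n=1024$.

### C. Remaining questions

We have not determined $\rho^{\rm ad}$ exactly at moderate $\alpha$ and $\beta$, or closed the small gap between $K_-$ and $K_+$. Unknown detuning, optimized probes, and collective measurements lie outside our model.

## VI. Conclusion

We have proved an adaptive advantage for resonant Rabi detection that holds at every phase, together with converse bounds over all projective readout policies. One feedback step gives the optimal weak signal sensitivity when either error probability tends to zero. At fixed admissible amplitude, continued feedback with small tilts replaces the $\sqrt n$ penalty of the unknown phase by an unavoidable logarithmic one.

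## Appendix A: Basic inequalities

Probabilities refer to the null unless stated otherwise. The symbols $O_P$ and $o_P$ are uniform over policies.

### 1. Standard tools

The phase-averaged miss probability of a test is $\bar\beta=\mathbb E_0[B_n\mathbf 1_{\rm accept}]$. Every test of size at most $\alpha$ therefore satisfies

$$
\bar\beta\ge e^{x}\,[1-\alpha-\mathbb P_0(\ln B_n\le x)]\quad\text{for all }x.
\tag{A1}
$$

The same change of measure shows that

$$
\text{accepting iff }\max_\phi\Lambda_n(\phi)\le x\ \text{ gives miss probability at most }e^x\text{ at every phase.}
\tag{A2}
$$

Put $S=\sum_kc_k^2$. Suppose $\mathcal M$ is a sum of increments bounded by $C'|c_k|$, each with mean zero given the past and the current axis. Hoeffding's lemma [15] gives $\mathbb E\exp(\lambda\mathcal M-\lambda^2C'^2S/2)\le1$. Taking $\lambda=\pm2\varepsilon/C'^2$ yields

$$
|\mathcal M|\le\varepsilon S+O_P(1)\quad\text{for each fixed }\varepsilon>0 .
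\tag{A3}
$$

Complex increments are handled componentwise.

For a density $f$ with $\langle f\rangle=1$, Jensen's inequality gives

$$
\ln\langle e^W\rangle\ge\langle fW\rangle-\ln\max f .
\tag{A4}
$$

Finally, we use log-concavity of Gaussian measures [16]. If $Z$ is Gaussian and $\mathcal C$ is a closed convex set, then $h\mapsto\mathbb P[(Z,h)\in\mathcal C]$ is log-concave.

### 2. The cost of a tilt

Let $A_0(t)=e^{-D}(1+ut)$. The definitions give

$$
\Omega=(\sigma+ut)^2+\kappa^2(1-u^2)t^2,\qquad A-A_0=\tfrac12(\sqrt\Omega-\sigma-ut).
$$

In particular,

$$
q(t)/q=1-ut+O(t^2)\quad\text{on }[-1,1].
\tag{A5}
$$

The mean increment of $Y$ at tilt $c$ is

$$
\ell(c)=\mathbb E_0\ln\frac{A(t)}{A_0(t)}-d(c),\qquad d(c)=\mathbb E_0\ln\frac{1+vt}{1+ut}.
$$

Both $\ell$ and $d$ are even, and expansion at zero gives

$$
d(c)=\tfrac12g_1^2c^2+O(c^4),\qquad \ell(c)=\tfrac12\Gamma c^2+O(c^4).
\tag{A6}
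$$

For a global bound, use $\sqrt\Omega-y\ge(\Omega-y^2)/(2\sqrt\Omega)$ and the fact that $A$ and $\sqrt\Omega$ are at most $1+wt$. This gives

$$
\ln\frac A{A_0}\ge\frac{A-A_0}{A}\ge\frac{\kappa^2(1-u^2)t^2}{4(1+wt)^2}.
$$

Since $(1+vt)/(1+wt)\ge(1-v)/(1-w)$, averaging over $r$ gives

$$
\mathbb E_0\ln\frac A{A_0}\ge\frac{\kappa^2(1-u^2)(1-v)}{4(1-w)}\,\frac{c^2}{1-w^2c^2}.
$$

Bounding relative entropy by the chi-square divergence gives

$$
d(c)\le\frac{g_1^2c^2}{1-u^2c^2}\le\frac{g_1^2(1-w^2)}{1-u^2}\,\frac{c^2}{1-w^2c^2}.
$$

At an admissible amplitude, therefore, $\ell(c)\ge\gamma c^2$ on $[-1,1]$, and $\Gamma\ge2\gamma>0$.

Apply (A3) to $Y-\sum_k\ell(c_k)$. Apply (A4) with $f=1+\cos(j\phi-\theta)$ and optimize over $\theta$. For each fixed $j$ and $\varepsilon>0$, we obtain

$$
Y\ge(1-\varepsilon)\sum_k\ell(c_k)-O_P(1),\qquad
\ln B_n+nD\ge Y+\frac{q^j}{j}|U_j|-\ln2 .
\tag{A7}
$$

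## Appendix B: Weak signal estimates

This appendix proves Theorem 1. Throughout, $\kappa=\rho/\sqrt n$, $e_\phi=(\cos\phi,\sin\phi)$, and $h=\rho e_\phi$. The functions $I_0,I_1$ are modified Bessel functions.

### 1. Local likelihood

Define

$$
X=\frac1{\sqrt n}\sum_k\frac{r_k\sqrt{1-c_k^2}}{1+r_kvc_k}\,e_k,\qquad
M=\frac1n\sum_k\frac{1-c_k^2}{1-v^2c_k^2}\,e_ke_k^{\mathsf T}.
$$

Under the null, $X$ is a martingale with increments $O(n^{-1/2})$ and predictable covariance $M$. Also ${\rm tr}\,M\le1$.

Expand the logarithm of (1) to second order. The term linear in $v-w=O(1/n)$ is a martingale of variance $O(1/n)$, and so is the fluctuation of the quadratic term. Hence, uniformly in phase and policy,

$$
\Lambda_n(\phi)=h\cdot X-\tfrac12h^{\mathsf T}Mh+o_P(1).
\tag{B1}
$$

For fixed-$x/y$, $M\to I/2$, so the limiting Bayes factor is $e^{-\rho^2/4}I_0(\rho|X|)$. By the Neyman–Pearson lemma, its best limiting test is (4) with $\delta=0$ and $R=\sqrt a$.

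### 2. Performance of the two-stage policy

Put $s=1-\delta$. Applying the central limit theorem to each stage gives the limit

$$
V=\tfrac s2h+\sqrt{\tfrac s2}\,(N_1,N_2),\qquad T=|V|+\delta\,h\cdot\hat V+\sqrt\delta\,N_3,
\tag{B2}
$$

where $N$ is standard Gaussian in $\mathbb R^3$. By rotation invariance, the law of $T$ does not depend on $\phi$.

**Part (i).** Let $f(t)=2te^{-t^2}$ and $\mathcal L(t)=e^{-\rho^2/4}I_0(\rho t)$. At $\delta=0$, the density of $|V|$ is $f\mathcal L$, and $\mathbb E[h\cdot\hat V\mid |V|=t]=\mathcal L'/\mathcal L$.

We expand the rejection probability to first order in $\delta$, locally uniformly in $R>0$. All functions below are evaluated at $R$. The event $T<-R$ has probability $o(\delta)$, and there are two other contributions.

First, the drift and Gaussian smoothing from the second stage add $\delta[f\mathcal L'-\tfrac12(f\mathcal L)']$.

Second, shortening the first stage replaces $(R,\rho)$ by $(R/\sqrt s,\rho\sqrt s)$ in $\int_R^\infty f\mathcal L$. The derivative of this integral with respect to $\rho$ is $f\mathcal L'/(2\rho)$. This contribution is therefore $-\delta[\tfrac12Rf\mathcal L+\tfrac14f\mathcal L']$.

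The total change is

$$
\delta\,[\tfrac14f\mathcal L'-\tfrac12(f'+Rf)\mathcal L]+o(\delta).
$$

Under the null $\mathcal L=1$. Keeping the size fixed thus shifts $R$ by $-\delta(f'+Rf)/(2f)+o(\delta)$, which cancels the term proportional to $\mathcal L$ for every $\rho$. The derivative of the calibrated power at $\delta=0$ is

$$
\tfrac14f\mathcal L'=\tfrac12\,\alpha\sqrt a\,\rho\,e^{-\rho^2/4}I_1(\rho\sqrt a)>0 .
$$

**Part (ii).** Under the null, $T=\sqrt{(1+\delta)/2}\,|N|\cos(\lambda-\vartheta)$ for a fixed angle $\vartheta$. Here $\lambda$ is the latitude of $N$. It is independent of $|N|$ and has density $\frac12|\cos\lambda|$ modulo $\pi$.

Among arcs of a given length, the one centered at zero has the largest probability. Thus $|N\cos(\lambda-\vartheta)|$ is stochastically dominated by $|N|\cos\lambda=(N_1^2+N_2^2)^{1/2}$. The threshold $R^2=(1+\delta)a$ therefore has size at most $e^{-a}=\alpha$.

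Under the signal, put $x=h\cdot\hat V$. Equation (B2) gives

$$
N_1^2+N_2^2=\tfrac2s\big(|V|-\tfrac s2x\big)^2+\tfrac s2(\rho^2-x^2),\qquad
T-\tfrac{1+\delta}2x=\big(|V|-\tfrac s2x\big)+\sqrt\delta N_3 .
$$

By Cauchy–Schwarz and then minimization over $x$,

$$
|N|^2\ge\frac s2(\rho^2-x^2)+\frac{2}{1+\delta}\Big(T-\frac{1+\delta}2x\Big)^2
\ge s\Big[\frac{\rho^2}2-\frac{T^2}{\delta(1+\delta)}\Big].
$$

For $\rho>\sqrt{2a}$, choose $\delta=\sqrt{2a}/\rho$. A miss then forces $|N|^2\ge(\rho-\sqrt{2a})^2/2$, which proves (7).

For $\delta=0$, a miss forces $(N_1^2+N_2^2)^{1/2}\ge\sqrt2(\rho/2-\sqrt a)$. Hence

$$
\rho^{\rm na}\le2\sqrt a+2\sqrt b.
$$

Since $(\chi^2_{3,1-\beta})^{1/2}=\sqrt{2b}+o(1)$ as $\beta\to0$, this bound and (7) give all the upper bounds in (iii) and (iv).

### 3. Converse at high power

Equation (B1), Jensen's inequality, and (A1) give $\liminf_n\bar\beta\ge(1-\alpha)e^{-\rho^2/4}$. As $\beta\to0$, we therefore need only consider large $\rho$. Limits below are taken first in $n$ and then in $\rho$.

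Write $M=\frac12({\rm tr}M)I+M_0$. Apply the arithmetic–geometric mean inequality to the phases $\phi,\phi+\pi$, and separately to $\phi,\phi+\pi/2$. With (B1), this gives

$$
B_n\ge e^{-\rho^2{\rm tr}M/4+o_P(1)}\max\big\{I_0(\rho^2\|M_0\|/2),\ I_0(\rho|X|/\sqrt2)\big\}.
$$

Fix $t>0$ and let $E=\{\ln B_n\le-\rho^2/4+t\rho\}$. Recall that $I_0\ge1$ and $\ln I_0(x)\sim x$. Apart from an event of vanishing probability, $E$ implies

$$
\|M-I/2\|\le\varepsilon=O(1/\rho),\qquad |X|\le\sqrt2\,t+o(1).
\tag{B3}
$$

**Adaptive policies.** Stop just before any shot that would make the accumulated covariance violate $M\le(\frac12+\varepsilon)I$. Call the stopped values $X',M'$. For fixed $\lambda\in\mathbb R^2$, telescoping with error $O(n^{-3/2})$ per shot gives

$$
\mathbb E_0\exp(i\lambda\cdot X'+\tfrac12\lambda^{\mathsf T}M'\lambda)\to1.
$$

Given the record, add to $X'$ a centered Gaussian with covariance $(\frac12+\varepsilon)I-M'$. By the preceding limit, the sum converges in law to $N(0,(\frac12+\varepsilon)I)$.

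On (B3) no stopping occurs, and the added covariance is at most $2\varepsilon I$. Thus $\mathbb P_0(E)\le1-e^{-2t^2}+o(1)$.

For $t<\sqrt{a/2}$, Eq. (A1) now bounds $\bar\beta$ below by a positive constant times $e^{-\rho^2/4+t\rho}$. Hence $\rho^{\rm ad}\ge2\sqrt b+2t-o(1)$. Let $t\uparrow\sqrt{a/2}$.

**Non-adaptive policies.** Condition on the schedule and pass to a subsequence on which $M$ converges. Then $X$ tends to $N(0,M)$. By (B3), we may replace this law by $N(0,I/2)$ at a total variation cost $o(1)$.

Apart from an event of vanishing probability, $E$ implies

$$
\big\langle\exp(h\cdot X-\tfrac12h^{\mathsf T}M_0h)\big\rangle\le e^{t\rho+1}.
$$

This condition is convex in $(X,M_0)$, so its probability is log-concave in $M_0$. A rotation by $\pi/2$ shows that the probability is even in $M_0$. It is therefore largest at $M_0=0$, where it equals $1-e^{-t^2}+o(1)$. The preceding argument now works for every $t<\sqrt a$, which completes (iii).

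### 4. Converse at small Type-I error

Suppose $e_\phi^{\mathsf T}Me_\phi\le\mu$ on every record. Expanding the conditional moment of each shot gives, for fixed $p>1$,

$$
\mathbb E_0e^{p\Lambda_n(\phi)}\le\exp[\tfrac12p(p-1)\mu\rho^2+o(1)].
$$

If $\mu\rho^2<2a$, Hölder's inequality with $p=\sqrt{2a/(\mu\rho^2)}$ bounds the limiting power by

$$
\exp\big[-(\sqrt a-\rho\sqrt{\mu/2})^2\big].
$$

For adaptive policies take $\mu=1$. This gives $\rho^{\rm ad}\ge\sqrt{2a}-O(1)$ at fixed $\beta$.

For each non-adaptive schedule, at least half of the phases satisfy $e_\phi^{\mathsf T}Me_\phi\le\frac12$. Apply Hölder's inequality jointly over these phases and the random schedule. For $\rho<2\sqrt a$, the limiting phase-averaged power is then at most $\frac12+\exp[-(\sqrt a-\rho/2)^2]$. For fixed $\beta<\frac12$, this gives $\rho^{\rm na}\ge2\sqrt a-O(1)$ and completes (iv). ∎

## Appendix C: Fixed signal estimates

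This appendix proves Theorem 2 and its corollary. Constants may depend on the fixed admissible amplitude.

### 1. Performance of the balancing policy

**Drift.** While the controller is active and $j\le J(\tau)$, we have $j|c|=O(\tau^{-7/20})$. Equation (A5) gives

$$
\zeta^j=r^j[1-jurc+O(\tau^{-7/10})]e^{ij\psi}.
$$

Given the axis, $r$ has mean $vc$. Up to $O(\tau^{-7/10})$, the mean of $\zeta^j$ is therefore $e^{ij\psi}$ for even $j$ and $g_jc\,e^{ij\psi}$ for odd $j$. Averaging over the azimuth with (6) gives, in both cases,

$$
\zeta^j=-\frac{U_j(\tau)}\tau+O(\tau^{-7/10})+\xi_{j,\tau}.
$$

Here $\xi_{j,\tau}$ has mean zero given the past, and $|\xi_{j,\tau}|\le1+o(1)$ uniformly. Set $\xi_{j,\tau}=0$ when the controller is inactive or $j>J(\tau)$.

Suppose $j\le J(\tau)$ and the controller was active at all earlier shots. Solving the recursion from $U_j(n)=0$ gives

$$
\frac{U_j(\tau)}{\tau}=H_j(\tau)+O(\tau^{-7/10}),\qquad H_j(\tau)=\sum_{s=\tau+1}^n\frac{\xi_{j,s}}{s-1}.
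\tag{C1}
$$

**Residual modes.** Since $\sum_{s>\tau}(s-1)^{-2}\le2/\tau$, the Azuma–Hoeffding inequality [15] gives

$$
\mathbb P_0\big(|H_j(\tau)|>\tfrac12\tau^{-9/20}\big)\le4e^{-C'\tau^{1/10}}
$$

for some $C'>0$. The sum over $\tau\ge\tau_0$ and $j\le J(\tau)$ tends to zero. By (C1), with probability $1-o(1)$ the mode bounds in (5) hold for all $\tau\ge\tau_0$.

On this event, let $\tau_j=\min\{n,\max(\tau_0,j^{20})\}$. Then $|U_j(\tau_j)|\le\tau_j$. Each later shot changes $q^jU_j$ by at most $\bar q^{\,j}$, so the final modes satisfy $q^j|U_j|\le2\bar q^{\,j}(\tau_0+j^{20})$. Summing over $j$ gives

$$
\max_\phi|W(\phi)|=O(\tau_0)=o(\ln n).
\tag{C2}
$$

**Cost.** By (A6), Parseval's identity, (5), and (C1), an active shot has

$$
\mathbb E_0[\ell(c)\mid\text{past}]\le(1+o(1))\,\Gamma\sum_{j\ \rm odd}\frac{|H_j(\tau)|^2}{g_j^2}+O(\tau^{-23/20}).
$$

Inactive shots cost nothing. Summation by parts gives

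$$
\sum_{\tau=1}^n|H_j(\tau)|^2=\sum_{s=2}^n\frac{|\xi_{j,s}|^2}{s-1}+2\,{\rm Re}\sum_{s=2}^n\overline{H_j(s)}\,\xi_{j,s}.
$$

The first sum on the right is at most $(1+o(1))\ln n$. The second is a martingale of variance $O(\ln n)$, because $\mathbb E_0|H_j(s)|^2=O(1/s)$. Both estimates are uniform in $j$.

Since $\sum_{j\ \rm odd}g_j^{-2}<\infty$, the sum of the conditional mean increments of $Y$ is at most $(K_++o_P(1))\ln n$. The same estimates give $\mathbb E_0S=O(\ln n)$, so the martingale part of $Y$ has variance $O(\ln n)$. Together with (3) and (C2), this shows

$$
\max_\phi\Lambda_n(\phi)\le-nD+(K_++o_P(1))\ln n .
$$

For any $\varepsilon>0$, the test (A2) with $x=-nD+(K_++\varepsilon)\ln n$ therefore has vanishing size. Letting $\varepsilon$ tend to zero slowly proves the upper bound in (12).

### 2. A small ball estimate

**Lemma.** *Let unit vectors $e_k\in\mathbb R^2$ and numbers $m_k$ be chosen before the sign $r_k$, whose conditional mean is $m_k$. Let $0<p<1$ and $L\ge\sqrt{2/(1-p)}$. The event*

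$$
\mathcal F=\Big\{\Big|\sum_k(r_k-m_k)e_k\Big|\le L,\ \ \sum_ke_ke_k^{\mathsf T}\le\big(\tfrac n2+L\big)I,\ \ \sum_km_k^2\le L\Big\}
$$

*has probability at most $e^2(4L^2/n)^p$.*

*Proof.* Put $\xi_k=r_k-m_k$ and

$$
x_k=\sum_{i\le k}\xi_ie_i,\qquad
\Sigma_k=\big(\tfrac n2+L+L^2\big)I-\sum_{i\le k}e_ie_i^{\mathsf T},\qquad
F_k=\frac{\exp(-\frac12x_k^{\mathsf T}\Sigma_k^{-1}x_k)}{\sqrt{\det\Sigma_k}} .
$$

Stop when $\Sigma_k\ge L^2I$ first fails. This never happens on $\mathcal F$.

For a step before stopping, write $\omega=e_k^{\mathsf T}\Sigma_{k-1}^{-1}e_k\le L^{-2}$ and $z=e_k^{\mathsf T}\Sigma_{k-1}^{-1}x_{k-1}$. Drop the index on $\xi$ and $m$. The rank one update formulas give

$$
\ln\frac{F_k}{F_{k-1}}=-\frac12\ln(1-\omega)-\frac{z^2+2\xi z+\omega\xi^2}{2(1-\omega)}
\le\frac{\omega m^2-z^2+2\xi(\omega m-z)}{2(1-\omega)} .
$$

The inequality uses $-\ln(1-\omega)\le\omega/(1-\omega)$ and $1-\xi^2=m^2+2m\xi$.

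Let $p'=p/(1-\omega)<1$. Hoeffding's lemma, followed by maximization over $z$, bounds the conditional moment:

$$
\ln\mathbb E\Big(\frac{F_k}{F_{k-1}}\Big)^p
\le\frac{p'}2\big[\omega m^2-z^2+p'(\omega m-z)^2\big]
\le\frac{p'}2\Big[\omega m^2+\frac{p\,\omega^2m^2}{1-p-\omega}\Big]\le\frac{m^2}{L^2}.
$$

The last step uses $1-p-\omega\ge\omega$. Hence the stopped process $F_k^p\exp(-L^{-2}\sum_{i\le k}m_i^2)$ is a supermartingale.

Initially $F_0\le2/n$. On $\mathcal F$ we have $\sqrt{\det\Sigma_n}\le\frac12{\rm tr}\,\Sigma_n\le2L^2$ and $x_n^{\mathsf T}\Sigma_n^{-1}x_n\le1$. Thus $F_n\ge e^{-1/2}/(2L^2)$ there, and Markov's inequality proves the claim. ∎

### 3. Converse for adaptive policies

Fix $0<K<K'<K''<K_-$ and let $E=\{\ln B_n\le-nD+K\ln n\}$. By (A1), it suffices to show that $\mathbb P_0(E)\to0$ uniformly over policies. Statements about $E$ below hold apart from events of probability $o(1)$.

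On $E$, Eq. (A7) and $\ell(c)\ge\gamma c^2$ imply

$$
\sum_k\ell(c_k)\le K'\ln n,\qquad S+|U_1|+|U_2|=O(\ln n).
\tag{C3}
$$

By (A6), we can choose $c_0>0$ such that $d(c)\le\ell(c)/K''$ for $|c|\le c_0$. Define

$$
m_k=\begin{cases}uc_k,&|c_k|\le c_0,\\ vc_k,&|c_k|>c_0.\end{cases}
$$

Let $\mathbb Q$ be the law of the record under the same policy when $r_k$ has conditional mean $m_k$.

Under the null, the increments of $\ln(d\mathbb P_0/d\mathbb Q)$ are $O(|c_k|)$, with conditional mean at most $\ell(c_k)/K''$. Use (C3) and (A3) with a sufficiently small $\varepsilon$. There is then a constant $\lambda<1$ such that, on $E$,

$$
d\mathbb P_0/d\mathbb Q\le n^\lambda .
$$

Next, (A5) and $m_k-uc_k=O(c_k^2)$ give

$$
U_1=\sum_k(r_k-m_k)e^{i\psi_k}+O(S),
$$

$$
U_2=\sum_ke^{2i\psi_k}-2u\sum_kc_k(r_k-vc_k)e^{2i\psi_k}+O(S).
$$

Equations (A3) and (C3) show that $\sum_ke^{2i\psi_k}=O(\ln n)$ on $E$. The eigenvalues of $\sum_ke_ke_k^{\mathsf T}$ are $\frac12(n\pm|\sum_ke^{2i\psi_k}|)$, and $\sum_km_k^2\le S$. Thus $E$ implies the event $\mathcal F$ of the Lemma with $L=O(\ln n)$.

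Apply the Lemma under $\mathbb Q$ with $p\in(\lambda,1)$. It gives

$$
\mathbb P_0(E)\le o(1)+n^\lambda e^2(4L^2/n)^p\to0,
$$

which proves the lower bound in (12).

### 4. Non-adaptive policies

The distribution function of $\max G$ is log-concave, vanishes at zero, and lies strictly between zero and one on $(0,\infty)$. It is therefore continuous and strictly increasing there, so $G_\alpha$ is well defined and positive.

**Sweep.** Here $Y=0$, and $U_j=0$ for even $0<j<2n$. The same orthogonality and the central limit theorem show that any finite collection of odd modes $U_j/\sqrt n$ converges to the $Z_j$.

We have $\mathbb E_0|U_j|\le\sqrt n$ for $j<2n$, and $|U_j|\le n$ for all $j$. The weights $q^j/j$ thus control the Fourier tail uniformly, and $\max W/\sqrt n$ converges in law to $\max G$. The test (A2) with $x=-nD+t\sqrt n$, for any $t>G_\alpha$, gives the upper bound in (11).

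**Converse.** We show that, uniformly over schedules,

$$
\limsup_n\mathbb P_0(\ln B_n\le-nD+t\sqrt n)\le\mathbb P(\max G\le t).
\tag{C4}
$$

By conditioning, it suffices to treat deterministic schedules. Pass to a subsequence that attains the limit superior, which we may assume is positive.

Equation (A7) forces the deterministic number $S$ to be $O(\sqrt n)$. It also gives $|U_j|=O(\sqrt n)$ with probability bounded away from zero, for each fixed $j$. Since ${\rm Var}\,U_j=O(n)$, it follows that $\mathbb E_0U_j=O(\sqrt n)$.

For even $j$, Eq. (A5) gives $\mathbb E_0U_j=\sum_ke^{ij\psi_k}+O(S)$ and ${\rm Var}\,U_j=O(S)$. In particular, $\sum_ke^{ij\psi_k}=o(n)$ for every nonzero even $j$.

For odd $j$, the centered mode differs from $\sum_k(r_k-vc_k)e^{ij\psi_k}$ by a centered variable of variance $O(S)$. The centered odd modes, divided by $\sqrt n$, therefore converge jointly to the $Z_j$.

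Let $f_J$ be the Fejér kernel of degree $J$, a density with maximum $J+1$. Along a further subsequence, $f_J*W/\sqrt n$ converges in law to $f_J*G+h$. Here $h$ is a deterministic trigonometric polynomial of degree at most $J$ and mean zero.

Apply (A4) to translates of $f_J$, and use $Y\ge-O_P(1)$. The left side of (C4) is then at most

$$
\mathbb P[\max(f_J*G+h)\le t].
$$

This probability is log-concave in $h$ and invariant under translations of $h$. The average of $J+1$ equally spaced translates of $h$ is zero, so the probability is largest at $h=0$. Letting $J\to\infty$ proves (C4). Equation (A1) with $t<G_\alpha$ completes the proof of (11). ∎

### 5. Unknown amplitude

Use the sweep, or the balancing policy designed for $\Phi_0$. For the latter, $\nu\to1$ and $c\to0$ uniformly over shots. In both cases, the martingale law of large numbers shows that the empirical law of $(r_ke^{i\psi_k},r_kc_k)$ converges under the null to the uniform law on the unit circle with zero tilt.

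The one shot derivative $\partial_\Phi\ln p_\phi$ is jointly continuous in this pair and in $(\Phi,\phi)$ on a compact set. Hence, uniformly over the signal region,

$$
n^{-1}\partial_\Phi\Lambda_n(\Phi,\phi)\to-D'(\Phi)<0
$$

in probability. With probability $1-o(1)$, the maximum of $\Lambda_n$ over the region is therefore attained at $\Phi_0$.

Using this larger maximum in (A2) leaves the limiting size unchanged and extends the miss bound to every amplitude and phase. The worst case lower bounds follow by restricting to $\Phi_0$.

Finally, $|\partial_\Phi\Lambda_n|=O(n)$ on every record. The amplitudes in $[\Phi_0,\Phi_0+1/n]$ thus contribute at least a constant times $\bar\beta(\Phi_0)/n$ to the prior-averaged miss probability. Together with the worst case upper bound, this gives the exponent $D(\Phi_0)$. ∎
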